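\documentclass[12pt,a4paper]{scrartcl}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{result}{Result}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sign}{sign}

\title{Sharp Bounds for the Optimal Design of the Wilcoxon-Mann-Whitney Test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Equal group sizes are widely recommended for the Wilcoxon-Mann-Whitney test, but their near-optimality has rested on special models and numerical examples. We determine the worst case over all pairs of distributions, with or without ties. In the limit of small standardized effects, we find the exact range of the optimal allocation rate and the largest possible loss from a balanced design. These results refer to the true power of the test. At the two-sided $5\%$ level and $80\%$ power, the optimal rate lies between $0.36$ and $0.64$, and the balanced design needs at most $5.8\%$ more subjects than the best one. At $90\%$ power the bound is $8.5\%$. Every other fixed rate has a larger worst-case loss.

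For the normal approximation to the sample size, we also obtain the sharp bound with no restriction on the effect. Furthermore, we narrow the interval of Happ, Bathke and Brunner for the optimal rate, and we show that ties can reverse their rule for which group should be larger.

\section{Introduction}
Planning a two-sample study involves choosing both the total sample size and the proportion $t$ of subjects assigned to the first group. The best choice of $t$ depends on two distributions that are only roughly known in advance. It is therefore useful to know how far the optimal rate can be from $1/2$, and how much can be lost by using $1/2$ anyway.

Sample size formulas for the Wilcoxon-Mann-Whitney test were given by Noether \cite{noether} for continuous data, by Zhao et al.\ \cite{zhao} for data with ties, and by Tang \cite{tang} for ordered categories, among others. B\"urkner et al.\ \cite{buerkner} used a normal approximation to prove that a balanced design is optimal for symmetric continuous shift alternatives. They left open whether other distributions can make it considerably worse than the optimum. Happ, Bathke and Brunner \cite{happ} enclosed the optimal rate $t_0$ in an interval $[I_1,I_2]$ that depends on the two distributions. They also showed that, for their formula, more subjects should go to the group whose placements have the larger variance. Their evidence that the balanced design loses little in general is numerical. For binary outcomes, its near-optimality was studied by Azriel et al.\ \cite{azriel}.

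Sharp bounds for the variance of the Mann-Whitney statistic go back to Birnbaum and Klose \cite{birnbaum}; see Brunner and Konietschke \cite{brunner} for ties. Recently, Phaibulpanich \cite{phai} proved that, in a balanced design with ordinal data, the variance under the alternative is at most $16/9$ times the tie-corrected null variance. His extremal pair, a point mass lying between two atoms, is a relative of the extremal pairs below. His bound compares two variances at a single allocation rate, whereas our problem is to compare different rates.

The main difficulty comes from ties. The test estimates its null variance from the pooled sample, so this variance changes with $t$. In \cite{happ} it is held fixed during the minimization. To see why this matters, consider the nasal mucosa example of \cite{happ}, where $80\%$ of the first group and $60\%$ of the second share the lowest score. Enlarging the first group creates more ties and lowers the critical value. This outweighs the difference between the placement variances and moves the optimum to the other side of $1/2$. For binary data, a related reversal of the Neyman allocation was observed by Pin et al.\ \cite{pin}.

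Section~\ref{sec:formula} gives the sample size formula and describes when it agrees with the true requirement. Section~\ref{sec:min} contains the bounds, and Section~\ref{sec:data} revisits two data sets. Formal statements and proofs are in the Appendix.

\section{Sample Size Formula}\label{sec:formula}
Consider independent samples of sizes $n_1$ and $n_2$ from $F_1$ and $F_2$. Distribution functions are normalized, that is, they are the averages of their left- and right-continuous versions. For independent $X\sim F_1$ and $Y\sim F_2$, put
\[
p=P(X<Y)+\tfrac12P(X=Y),\qquad \sigma_1^2=\Var F_2(X),\qquad \sigma_2^2=\Var F_1(Y).
\]
Let $j$ index the points that are atoms of $F_1$ or $F_2$, and let $x_j$ and $y_j$ be their masses under $F_1$ and $F_2$. With $h_j=tx_j+(1-t)y_j$, define
\[
\sigma^2(t)=\frac1{12}\Big(1-\sum_jh_j^3\Big),\qquad v^2(t)=t\sigma_2^2+(1-t)\sigma_1^2 .
\]
Throughout, $0<\alpha<1$ and $0<\beta<1/2$ are fixed. We write $a=u_{1-\alpha/2}$ and $b=u_{1-\beta}$ for the standard normal quantiles, and $r=b/a$. For $p\ne1/2$ and $0<t<1$, the usual normal approximation to the total sample size is
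\begin{equation}\label{eq:N}
N(t)=\frac{\big(a\,\sigma(t)+b\,v(t)\big)^2}{t(1-t)(p-\frac12)^2}.
\end{equation}
The formula of \cite{happ} has a constant $\sigma$ in place of $\sigma(t)$. The two coincide for continuous distributions, where $\sigma^2(t)=1/12$.

We also consider the true requirement. Let $n=n_1+n_2$, let $\hat p$ be the Mann-Whitney estimator of $p$, and let $R_{ik}$ be the overall midranks. The test rejects if
\[
\sqrt{n_1n_2/n}\;\big|\hat p-\tfrac12\big|>a\hat\sigma,\qquad
\hat\sigma^2=\frac1{n^2(n-1)}\sum_{i,k}\Big(R_{ik}-\frac{n+1}2\Big)^2 .
\]
By its power we mean the probability of rejecting with $\hat p$ on the same side of $1/2$ as $p$. Let $M(t)$ be the smallest positive integer such that, for every integer $m\ge M(t)$, the design $n_1=\lceil tm\rceil$, $n_2=\lceil(1-t)m\rceil$ has power at least $1-\beta$.

The agreement between $M$ and $N$ is governed by the standardized effect
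\[
\eta=\frac{|p-\frac12|}{\tau},\qquad \tau=P(X\ne Y).
\]
For continuous data, $\eta=|p-1/2|$. We show in Result~\ref{r:valid} that
\begin{equation}\label{eq:valid}
\sup_{0<t<1}\Big|\frac{M(t)}{N(t)}-1\Big|\longrightarrow0\qquad\text{as }\eta\to0,
\end{equation}
uniformly over all pairs of distributions. The distributions need not approach each other, and $t$ need not stay away from $0$ and $1$.

\section{Minimizing $N$}\label{sec:min}
\subsection{Interval for the Optimal Design}
For $p\notin\{0,\frac12,1\}$, the function $\sqrt{N(t)}$ is strictly convex and has a unique minimizer $t_0$ (Result~\ref{r:convex}). We have $t_0<1/2$, $t_0=1/2$ or $t_0>1/2$ according as
\begin{equation}\label{eq:sign}
\frac{a\sum_j(y_j-x_j)(x_j+y_j)^2}{16\,\sigma(1/2)}+\frac{b\,(\sigma_2^2-\sigma_1^2)}{v(1/2)}
\end{equation}
is positive, zero or negative. The second term alone gives the rule of \cite{happ}. The first is the contribution of the ties.

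Suppose first that $\sigma$ is held constant, as in \cite{happ}, and that $0<\sigma_1<\sigma_2$. Put
\[
J(v)=\Bigg(1+\sqrt{\frac{a\sigma v+b\sigma_2^2}{a\sigma v+b\sigma_1^2}}\Bigg)^{-1}.
\]
The bounds of \cite{happ} are $I_1=J(0)$ and $I_2=J\big(\sqrt{p(1-p)}\big)$. Both can be improved (Result~\ref{r:const}):
\begin{equation}\label{eq:interval}
I_1<J\big(\sqrt{\sigma_1\sigma_2}\big)<t_0<J\Big(\sqrt{(\sigma_1^2+\sigma_2^2)/2}\Big)<I_2 .
\end{equation}
For the distributions $Beta(5,5)$ and $Beta(3,2)$ used in \cite{happ}, with $\alpha=0.05$ and $80\%$ power, the interval shrinks from about $[0.395,0.481]$ to about $[0.470,0.471]$.

We now return to \eqref{eq:N} and ask for an interval that does not depend on the distributions. Two configurations determine the answer.
\begin{itemize}
\item[(I)] \emph{Polarized response.} $X$ is uniform on $(0,1)$, while $Y=2$ with probability $p$ and $Y=-1$ otherwise. With $w=4p(1-p)$, the sample size is proportional to
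\[
G_w(t)=\Bigg(\sqrt{1+\frac{t^2}{3(1-t)}+\frac{w(1-t)^2}{4t}}+r\sqrt{\frac w{1-t}}\Bigg)^2 .
\]
\item[(II)] \emph{Rare deviations.} $Y=0$, while $P(X=\pm1)=\theta(1\mp\theta)/2$ and $P(X=0)=1-\theta$. As $\theta\to0$, the sample size becomes proportional to
\[
G_*(t)=\Big(\frac1{\sqrt{1-t}}+\frac r{\sqrt t}\Big)^2 .
\]
\end{itemize}
Let $t_1$ be the minimizer of $G_1$. The minimizer of $G_*$ is $t_*=r^{2/3}/(1+r^{2/3})$. The first half of our main result (Result~\ref{r:main}) says that, as $\eta\to0$, the optimal rates for both $M$ and $N$ are confined to
\begin{equation}\label{eq:range}
[\,t_{\min},\,1-t_{\min}\,],\qquad t_{\min}=\min\{t_1,t_*\},
\end{equation}
and that no shorter interval has this property.

\subsection{Efficiency of a Balanced Design}
In the two configurations, the balanced design inflates the sample size by the factors
\[
C_w=\frac{G_w(1/2)}{\min_tG_w(t)},\qquad C_*=\frac{G_*(1/2)}{\min_tG_*(t)}=\frac{2(1+r)^2}{(1+r^{2/3})^3}.
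\]
The second half of the main result says that nothing worse can occur:
\begin{equation}\label{eq:main}
\lim_{\eta_0\to0}\ \sup_{F_1,F_2:\ 0<\eta\le\eta_0}\ \frac{M(1/2)}{\min_tM(t)}\;=\;C:=\max\{C_1,C_*\}.
\end{equation}
If $M(1/2)$ is replaced by $M(t')$ for any fixed $t'\neq1/2$, the limit is strictly larger. In this sense the balanced design is the unique minimax design.

For Formula~\eqref{eq:N}, the restriction to small effects can be removed (Result~\ref{r:all}):
\begin{equation}\label{eq:all}
\sup_{F_1,F_2:\ p\ne1/2}\ \frac{N(1/2)}{\inf_tN(t)}\;=\;\overline C:=\max\Big\{C_*,\ \sup_{0<w\le1}C_w\Big\}.
\end{equation}
At the usual error rates, this supremum comes from almost separated distributions, for which $N$ is only about five.

Without ties, sharp bounds are available for each $p\notin\{0,\frac12,1\}$ (Result~\ref{r:const}). Let $\gamma=r\sqrt{12p(1-p)}$, and let $t_c\in(0,1/2)$ solve $1-2t=\gamma t^{3/2}$. Then
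\begin{equation}\label{eq:cont}
t_c\le t_0\le1-t_c,\qquad \frac{N(1/2)}{N(t_0)}\le C_c:=\frac{(2+\sqrt2\,\gamma)^2\,t_c^3}{1-t_c}.
\end{equation}
Table~\ref{tab} lists the constants.

\begin{table}[ht]
\centering
\begin{tabular}{cccccc}\hline
&\multicolumn{2}{c}{No ties, $p\to1/2$}&\multicolumn{2}{c}{Any data, $\eta\to0$}&Any data, any effect\\
$1-\beta$&$t_c$&$C_c$&$t_{\min}$&$C$&$\overline C$\\\hline
0.80&0.404&1.034&0.363&1.058&1.17\\
0.90&0.372&1.060&0.343&1.085&1.18\\
0.95&0.350&1.082&0.321&1.109&1.19\\\hline
\end{tabular}
\caption{Numerical values of the sharp bounds for $\alpha=0.05$. Configuration (II) determines $t_{\min}$ and $C$ in the first row, and configuration (I) in the other two.}\label{tab}
\end{table}

\section{Data Examples}\label{sec:data}
We apply \eqref{eq:sign} to the two ordinal examples of \cite{happ}, with $\alpha=0.05$.

\subsection{Nasal Mucosa Scores}
The four scores have probabilities $(0.8,0.15,0.05,0)$ and $(0.6,0.3125,0.075,0.0125)$. This gives $\sigma_1^2=0.0422$ and $\sigma_2^2=0.0602$. At $80\%$ power, the two terms in \eqref{eq:sign} are $-0.189$ and $0.067$. The optimal rate is $t_0\approx0.52$, whereas a constant $\sigma$ leads to $0.49$.

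\subsection{Albumin Levels}
For the data of Lachin \cite{lachin}, the probabilities are $(0.85,0.10,0.05)$ and $(0.90,0.075,0.025)$, so $\sigma_1^2=0.0325$ and $\sigma_2^2=0.0220$. At $90\%$ power, the two terms are $0.113$ and $-0.081$. Now $t_0\approx0.49$, whereas a constant $\sigma$ leads to $0.52$. In both examples the ties reverse the direction of the imbalance, although the saving is below one percent.

\section{Discussion}
Equation~\eqref{eq:main} answers the question of B\"urkner et al.\ \cite{buerkner} for small standardized effects, and \eqref{eq:all} answers it for all effects within the normal approximation. Neither bound requires a model for the alternative. Both support the use of equal group sizes when the shapes of the distributions are uncertain.

The statement about the true sample size is asymptotic, and the condition $\eta\to0$ cannot be replaced by $p\to1/2$. For example, let $X=0$ and let $Y$ be Bernoulli with parameter $\theta\to0$, so that $\eta=1/2$. If $k$ ones are observed, the squared test statistic is $k(n_1/n_2)(n-1)/(n-k)$. For $\alpha=0.05$ and large $n$, rejection requires $k\ge4$ when $t=1/2$, but only $k\ge1$ when $t=4/5$. At $80\%$ power, the Poisson limit gives $\theta M(1/2)\to11.03$ and $\theta M(4/5)\to8.05$, a ratio of $1.37$. We have not determined the worst case for $M$ when only a few observations carry information.

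\appendix
\section{Derivation of the Results}
Put $f=2F_1-1$, $g=2F_2-1$ and $\delta=2p-1=Ef(Y)=-Eg(X)$. We rescale the variances as
\[
A=\Var g(X)=4\sigma_1^2,\qquad B=\Var f(Y)=4\sigma_2^2,\qquad S(t)=4\sigma^2(t),\qquad V(t)=4v^2(t).
\]
Then $N=a^2G/\delta^2$, where
\[
\Psi=\sqrt S+r\sqrt V,\qquad G(t)=\frac{\Psi(t)^2}{t(1-t)} .
\]
The functions $S$ and $V$ are nonnegative and concave on $[0,1]$. Hence $S(t)/t$ and $V(t)/t$ are nonincreasing, and
\begin{equation}\label{eq:trivial}
\Psi(s)\le\sqrt{s/t}\;\Psi(t)\qquad(t<s).
\end{equation}
Exchanging the groups replaces $t$ by $1-t$, so it suffices to prove the bounds for $t\le1/2$.

We write $u$ for a running allocation rate and put
\[
S_w(u)=\frac{1-(1-u)^3}3+\frac{w(1-u)^3}4,\qquad \Psi_w=\sqrt{S_w}+r\sqrt{wu},\qquad \Psi_*=\sqrt u+r\sqrt{1-u}.
\]
The functions $\Psi_w$ and $\Psi_*$ correspond to $G_w$ and $G_*$. In configuration (I), $A=0$, $B=w$ and $S=S_w$. In configuration (II), $\tau=\theta$, $\delta=\theta^2$, $A=\theta-\theta^4$, $B=0$ and $S(u)=\theta u+O(\theta^2)$. Thus $\eta\to0$ and $\Psi/\sqrt\theta\to\Psi_*$ uniformly on $[0,1]$.

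Finally, $y$ denotes the largest $y_j$ (zero if $F_2$ has no atoms), $x$ is the mass of $F_1$ at the same point, and $\bar y=1-y$. Note that $\sum y_j^3\le1/4$ if $y\le1/2$, and $\sum y_j^3\le y^3+\bar y^3=1-3y\bar y$ if $y>1/2$.

\subsection{Interval for the Optimal Design}
\begin{result}\label{r:convex}
For every pair of distributions, $\sqrt G$ is convex. If $0<p<1$ and $\tau>0$, it is strictly convex and has a unique minimizer $t_0$, and $1/2-t_0$ has the sign of \eqref{eq:sign}.
\end{result}
\begin{proof}
The Euclidean norm of a vector of nonnegative convex functions is convex. This applies to $\sqrt{V/(t(1-t))}=\sqrt{A/t+B/(1-t)}$.

For the other summand, put $\Delta_0=\sum y_j(y_j-x_j)^2$ and $\Delta_1=\sum x_j(y_j-x_j)^2$. By symmetry, assume $d=\Delta_0-\Delta_1=\sum(y_j-x_j)^3\ge0$. Expanding gives
\[
\frac{3S(t)}{t(1-t)}=\frac{1-\sum y_j^3}t+\frac{1-\sum x_j^3-d}{1-t}+\frac{d\,t^2}{1-t}+3\Delta_0 .
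\]
The same principle applies if $\sum x_j^3+d\le1$. Let $m_j=\min(x_j,y_j)$ and $m=\sum m_j$. Then $x_j-m_j\le1-m$ and $\sum(y_j-m_j)\le1-m$, so
\begin{align*}
\sum x_j^3+d&=\sum\big[m_j^3+3m_j^2(x_j-m_j)+3m_j(x_j-m_j)^2+(y_j-m_j)^3\big]\\
&\le m^3+3m^2(1-m)+3m(1-m)^2+(1-m)^3=1 .
\end{align*}

If $S(0)=A=0$, then $Y$ and $\sign(X-Y)$ are constant, which the assumptions exclude. Hence $G\to\infty$ at $0$, and likewise at $1$. Being analytic, convex and not affine, $\sqrt G$ is strictly convex. Expression \eqref{eq:sign} equals $2(a\sigma+bv)'(1/2)$, which has the sign of $G'(1/2)$.
\end{proof}

\begin{result}\label{r:const}
(a) If $\sigma>0$ is constant and $0<\sigma_1<\sigma_2$, then \eqref{eq:interval} holds.

(b) For continuous distributions with $p\notin\{0,\frac12,1\}$, the bounds \eqref{eq:cont} hold and are attained for each $p$.
\end{result}
\begin{proof}
(a) The equation $N'(t)=0$ is equivalent to
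\[
t^2\big(a\sigma v(t)+b\sigma_2^2\big)=(1-t)^2\big(a\sigma v(t)+b\sigma_1^2\big).
\]
Thus $t_0=J(v(t_0))$. Both $J$ and $v$ are strictly increasing and $J<1/2$, so $I_1<t_0<1/2$. Now apply $J\circ v$, and use $v^2(I_1)=\sigma_1\sigma_2$ and $v^2(1/2)<\sigma_2^2\le p(1-p)$.

(b) Here $S=1/3$ and $B\le w=4p(1-p)$. For $t<s$, we have
\[
V(s)\le\min\{(s/t)V(t),\ V(t)+w(s-t)\}.
\]
The first bound gives an upper bound for $\Psi(s)/\Psi(t)$ that increases with $V(t)$. The second gives one that decreases with $V(t)$. They agree at $V(t)=wt$. Therefore
\[
\frac{G(s)}{G(t)}\le\frac{G_c(s)}{G_c(t)},\qquad G_c(u)=\frac{(1+\gamma\sqrt u)^2}{u(1-u)} .
\]
The function $G_c$ decreases strictly up to $t_c$, where it has its minimum $(1-t_c)/t_c^3$. Also, $G_c(1/2)=(2+\sqrt2\gamma)^2$. Taking $s=t_c$ and $s=1/2$ proves \eqref{eq:cont}. Equality holds if the two atoms in configuration (I) are spread over short intervals.
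\end{proof}

\subsection{Efficiency of a Balanced Design for Arbitrary Effects}
We first decompose the null variance in terms of the two configurations.

\begin{result}\label{r:decomp}
For every pair of distributions,
\begin{equation}\label{eq:AB}
A\ge\sum x_j(1-x_j)y_j^2,\qquad B\le1-\sum x_jy_j(2-x_j).
\end{equation}
Moreover, there are $c_1,\dots,c_4\ge0$ such that
\begin{equation}\label{eq:decomp}
S(u)=Au+BS_1(u)+c_1S_0(u)+H(u),\qquad H(u)=c_2(1-u)^3-c_3u-c_4u^3 .
\end{equation}
In particular, $H(s)\le\kappa H(t)$ whenever $0<t<s\le1$ and $1\le\kappa\le s/t$.
\end{result}
\begin{proof}
The values of $g$ at two distinct points differ by at least the sum of the $F_2$-masses of these points. Apply this to $2A=E(g(X)-g(X'))^2$, where $X'$ is an independent copy of $X$, and drop the cross term. This gives the first inequality. The second follows from $B\le Ef(Y)^2$, because $|f|\le1-x_j$ at the $j$th atom.

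Expanding $h_j^3$ gives \eqref{eq:decomp} with
\begin{align*}
c_1&=1-\sum x_jy_j(2y_j-x_j)-B,& c_2&=\tfrac13\Big(1-\sum y_j^3\Big)-\tfrac14B,\\
c_3&=A-\sum x_jy_j(y_j-x_j),& c_4&=\tfrac13\sum x_j(y_j-x_j)^2 .
\end{align*}
By \eqref{eq:AB} and $y_j\le1$, both $c_1$ and $c_3$ are nonnegative. If $y\le1/2$, then $c_2\ge0$ because $B\le1$. If $y>1/2$, let $f_0$ be the value of $f$ at the largest atom. Then
\[
B\le E\big(f(Y)-(2y-1)f_0\big)^2\le y(2\bar y)^2+\bar y(2y)^2=4y\bar y ,
\]
and again $c_2\ge0$. The last assertion holds for each term of $H$ separately.
\end{proof}

The next result converts linear inequalities into inequalities between square roots.

\begin{result}\label{r:compare}
Let $0<t<s\le1/2$ and $1\le\rho\le\sqrt{s/t}$. For a nonnegative function $P$ on $[0,1]$, put $D[P]=\sqrt{P(s)}-\rho\sqrt{P(t)}$.

(a) Let $Q(t),Q(s)>0$ and $\xi=Q(s)/Q(t)\le\rho^2$. If $U=P-Q$ satisfies $U(s)\le\rho\sqrt\xi\,U(t)$, then $D[P]\le D[Q]$.

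(b) Let $P$ be concave and $c\ge0$. If $U(u)=P(u)-cu$ satisfies $U(s)\le\rho^2U(t)$, then $D[P]\le\sqrt c\,D[u]$.
\end{result}
\begin{proof}
(a) Put $d=-D[Q]\ge0$. By the Cauchy-Schwarz inequality,
\begin{align*}
\big(\sqrt{P(s)}+d\big)^2&\le\big(\sqrt{Q(s)}+d\big)\Big(\frac{P(s)}{\sqrt{Q(s)}}+d\Big)\\
&=\rho\sqrt{Q(t)}\Big(\frac{U(s)}{\sqrt{Q(s)}}+\rho\sqrt{Q(t)}\Big)\le\rho^2P(t).
\end{align*}

(b) Since $D[u]\ge0$, we may assume $D[P]>0$. Put $\lambda=\sqrt{P(s)/s}$. Concavity gives $P(t)\ge\lambda^2t$, so $D[P]\le\lambda D[u]$ and
\[
D[P]=\frac{P(s)-\rho^2P(t)}{\sqrt{P(s)}+\rho\sqrt{P(t)}}\le\frac{c(s-\rho^2t)}{\lambda(\sqrt s+\rho\sqrt t)}=\frac c\lambda D[u].
\]
Multiply the two bounds.
\end{proof}

\begin{result}\label{r:all}
Equation~\eqref{eq:all} holds.
\end{result}
\begin{proof}
Configurations (I) and (II) show that the supremum is at least $\overline C$. Letting $w\to0$ and then $t\to0$ in $G_w(1/2)/G_w(t)$ shows that $\overline C\ge7/6$.

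For the upper bound, fix $t<s=1/2$ and put $\rho^2=\overline C/(4t(1-t))$. We must prove $D[S]+rD[V]\le0$. By \eqref{eq:trivial}, we may assume $\rho^2\le s/t$. By the definition of $\overline C$, we have $\Psi_*(s)\le\rho\Psi_*(t)$ and $\Psi_w(s)\le\rho\Psi_w(t)$ for all $w\in(0,1]$.

We first claim that $P(s)\le\rho^2P(t)$ for
\begin{equation}\label{eq:list}
P=S_0,\qquad P=S_1+cu\quad(0\le c\le\tfrac98),\qquad P=1+cu\quad(-1\le c\le3).
\end{equation}
The claim is linear in $c$, so only the endpoints need checking, and $P=1-u$ is trivial. In the other cases it suffices that $P(t)/(t(1-t))\ge\frac67\cdot4P(1/2)$.
\begin{itemize}
\item For $S_0$, the left side is at least $1$, and $4S_0(1/2)=7/6$.
\item For $1+3u$, the left side is at least $9$, and $4P(1/2)=10$.
\item For $S_1+cu$, twelve times the left side is
\[
\frac3t+\frac{4+12c}{1-t}+2-t\ge\big(\sqrt3+\sqrt{4+12c}\big)^2+\frac32 .
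\]
This exceeds $\frac67(15.5+24c)$ at $c=0$ and at $c=9/8$.
\end{itemize}

\emph{Case 1: $A'=A-\frac98B>0$.} By \eqref{eq:decomp}, $S-A'u=B(S_1+\frac98u)+c_1S_0+H$. So \eqref{eq:list} and Result~\ref{r:compare}(b) give $D[S]\le\sqrt{A'}D[u]$.

Next, $V-A'(1-u)=B(9-u)/8$. Result~\ref{r:compare}(a) gives $D[V]\le\sqrt{A'}D[1-u]$, provided that
\[
8t(1-t)^2\Big(\frac{8.5}{9-t}\Big)^2\le\overline C .
\]
The left side is at most $\frac{32}{27}(\frac{85}{86})^2<\frac76$ for $t\le0.4$, and at most $1.152$ for $t\ge0.4$. Hence $D[S]+rD[V]\le\sqrt{A'}\,(\Psi_*(s)-\rho\Psi_*(t))\le0$.

\emph{Case 2: $A\le\frac98B$ and $B\le4A$.} Here \eqref{eq:decomp} and \eqref{eq:list} give $D[S]\le0$ and $D[V]\le0$.

\emph{Case 3: $B'=B-4A>0$.} Since $V-B'u=A(1+3u)$, Result~\ref{r:compare}(b) gives $D[V]\le\sqrt{B'}D[u]$.

Put $\lambda=B'+c_1+5A$ and $w=B'/\lambda\in(0,1]$. Using $4S_1=1+S_0$, we can rewrite \eqref{eq:decomp} as
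\[
S=\lambda S_w+A(1+u-4S_0)+H .
\]
The function $1+u-4S_0$ is positive and nonincreasing on $[0,1/2]$. By \eqref{eq:list}, $\xi=S_w(s)/S_w(t)$ lies in $[1,\rho^2]$, so $1\le\rho\sqrt\xi\le s/t$. Result~\ref{r:compare}(a) therefore gives $D[S]\le\sqrt\lambda\,D[S_w]$. Hence $D[S]+rD[V]\le\sqrt\lambda\,(\Psi_w(s)-\rho\Psi_w(t))\le0$.
\end{proof}

\subsection{Efficiency of a Balanced Design for Small Effects}
We first study $G$ for pairs with $p=1/2$, and then pass to small effects.

\begin{result}\label{r:diff}
Let $p=1/2$ and $0<t\le1/2$.

(a) With $A'=\max\{A-\frac{13}7B,0\}$, the function $U=S-A'u$ satisfies $tU'(t)\le\frac25U(t)$.

(b) If $B'=B-\frac73A\ge0$, the function $U=S-B'S_1$ satisfies $tU'(t)\le\frac14U(t)$.
\end{result}
\begin{proof}
We use the identity $tS'(t)=\sum(y_j-h_j)h_j^2$.

Suppose that $y>1/2$. Let $f_0$ and $g_0$ be the values of $f$ and $g$ at the largest atom. Let $R=\sum x_jy_j(2-x_j)$, summed over the other atoms. Since $Eg(X)=0$ and $|g_0|\le\bar y$, we have
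\begin{equation}\label{eq:Alow}
A=E(g(X)-g_0)^2-g_0^2\ge(1-x)y^2-\bar y^2=y^2(y-x)+\bar yy^2-\bar y^2 .
\end{equation}
Since $Ef(Y)=0$, we have $|f_0|\le\min\{1-x,\ \bar y/y\}$. Consequently,
\begin{equation}\label{eq:Bup}
B\le yf_0^2+\bar y-R\le\bar y/y .
\end{equation}
Put $e=t(y-x)\le y/2$, so that the largest atom has pooled mass $y-e$.

\medskip
(a) We must show $\Lambda\le3tA'$, where
\[
\Lambda=5tS'-2S=\sum h_j^2\big(5y_j-\tfrac{13}3h_j\big)-\tfrac23 .
\]
Assume $\Lambda>0$. Maximizing over $h_j$ shows that the $j$th summand is at most $\frac{500}{507}y_j^3$. Thus $\sum y_j^3>0.676$, which forces $\bar y<1/8$. The other atoms contribute at most $\bar y^3$. With $E(e)=e^2(8y-\frac{13}3e)\ge0$, we obtain
\begin{equation}\label{eq:Lam}
\Lambda\le3y^2e-E(e)-2y\bar y+\tfrac13\bar y^3 .
\end{equation}
By \eqref{eq:Alow}, \eqref{eq:Bup} and $t\le1/2$,
\[
3tA'\ge3y^2e-\frac32\bar y\Big(\frac{13}{7y}+\bar y-y^2\Big).
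\]
Subtracting and using $y>7/8$ gives
\[
3tA'-\Lambda\ge E(e)+\frac57\bar y-\Big(\frac{13}2+\frac{39}{14y}\Big)\bar y^2\ge E(e)+\frac57\bar y-9.7\,\bar y^2 .
\]
This is nonnegative if $\bar y\le1/14$.

For $1/14<\bar y<1/8$, it suffices to prove $E(e)\ge4\bar y^2$. At $e_0=\frac45\bar y$ we have $E(e_0)\ge0.64(7-\frac{13}{30})\bar y^2>4\bar y^2$. The right side of \eqref{eq:Lam} has derivative $(3y-13e)(y-e)$ in $e$, so it is increasing for $e\le e_0$. Its value at $e_0$ is at most
\[
\bar y\big[y(2.4y-2)-4\bar y+\tfrac13\bar y^2\big]\le\bar y\,[0.213-0.285+0.006]<0 .
\]
Therefore $e>e_0$. Since $E$ is increasing on $[0,y/2]$, part (a) follows.

\medskip
(b) Put $\chi(\omega)=\omega^2(12-11\omega)$, $c=\chi(1-t)$ and $\mu=1-c/4$. The assertion is equivalent to
\begin{equation}\label{eq:goal}
\sum K_j+\mu B'\le1,\qquad K_j=h_j^2(12y_j-11h_j).
\end{equation}
If $y_j=0$, then $K_j\le0$. Otherwise $K_j=y_j^3\chi(1-t+tx_j/y_j)$. The function $\chi$ is concave on $[1/2,\infty)$, with maximum $\chi(8/11)=256/121<17/8$. Also $\chi(1/2)=13/8$ and $\chi(1)=1$. It follows that $0<\mu\le3/4$ and $c\le\frac92\mu$.

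We claim that
\begin{equation}\label{eq:K}
K_j\le cy_j^3+\mu\min\big\{\tfrac{16}5x_jy_j^2,\ \tfrac56y_j^3\big\}.
\end{equation}
For $t\le3/11$, this holds because $\chi$ decreases on $[1-t,\infty)$. For $t>3/11$, we have $c\ge13/8$, which implies $256/121-c\le\frac56\mu$. This gives the second bound in the minimum. The first follows from the tangent at $1-t$ if $t\chi'(1-t)\le\frac{16}5\mu$, that is, if
\[
(1-t)(24.2t^2-t+0.8)\le3.2 .
\]
The left side increases on $[3/11,1/2]$ and equals $3.175$ at $1/2$. This proves \eqref{eq:K}.

If $y_j\le1/2$, the minimum in \eqref{eq:K} is at most $y_j\min\{\frac85x_j,\frac5{24}\}$. Distinguishing $x_j\le2/5$ from $x_j>2/5$, we get
\begin{equation}\label{eq:Ksmall}
K_j\le cy_j^3+\mu\,x_jy_j(2-x_j).
\end{equation}

\emph{Case 1: $y\le1/2$.} By \eqref{eq:Ksmall} and \eqref{eq:AB}, $\sum K_j\le c/4+\mu(1-B)$, which gives \eqref{eq:goal}.

\emph{Case 2: $1/2<y\le3/5$.} Put $z=2y-1$ and $m=\max\{x,z/y\}$. Then $|f_0|\le1-m$, so $B\le1-my(2-m)-R$ by \eqref{eq:Bup}. Also $A\ge m(1-m)y^2$. This follows from \eqref{eq:AB} if $m=x$, and from \eqref{eq:Alow} otherwise. Thus
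\[
1-B'\ge R+\phi(m),\qquad \phi(m)=my\big[2-m+\tfrac73(1-m)y\big].
\]
We have $\sum y_j^3\le\frac14+\frac34z^2$ and $c\le\frac92\mu$. By \eqref{eq:K} and \eqref{eq:Ksmall}, it therefore suffices to show
\[
\tfrac{27}8z^2+\min\big\{\tfrac{16}5my^2,\ \tfrac56y^3\big\}\le\phi(m).
\]
If $m\le1/3$, use $z^2\le my/5$. The left side is at most $my(\frac{27}{40}+\frac{16}5y)$, and the right side is at least $my(\frac53+\frac{14}9y)$. The first bound is smaller than the second for $y\le3/5$. If $m\ge1/3$, the left side is at most $0.315$, while concavity gives $\phi(m)\ge\min\{\phi(1/3),\phi(1)\}>0.4$.

\emph{Case 3: $y>3/5$.} The other atoms contribute at most $\frac{17}8\bar y^3$ to $\sum K_j$. The largest atom contributes
\[
(y-e)^2(y+11e)\le y^3+9y^2e-\tfrac{31}2ye^2 .
\]
Since $\mu\le3/4$ and $B'\ge0$, it suffices to show
\[
W:=3y\bar y-\tfrac98\bar y^3-9y^2e+\tfrac{31}2ye^2-\tfrac34B'\ge0 .
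\]
If $e\le0$, then \eqref{eq:Bup} gives $W\ge\bar y\big(3y-\frac98\bar y^2-\frac3{4y}\big)\ge0$.

If $e>0$, then $y-x\ge2e$, and \eqref{eq:Alow} and \eqref{eq:Bup} give
\[
0\le B'\le\frac{\bar y}y-\frac73\big(2y^2e+\bar yy^2-\bar y^2\big).
\]
This forces $1/y>\frac73(y^2-\bar y)$, and hence $y<5/6$. Insert the upper bound for $B'$ into $W$, and use $-\frac{11}2y^2e+\frac{31}2ye^2\ge-\frac12y^3$. We obtain
\[
W\ge3y\bar y-\frac98\bar y^3-\frac{3\bar y}{4y}+\frac74(2y-1)-\frac94y^3 .
\]
The right side is concave in $y$. It equals $0.012$ at $y=3/5$ and exceeds $0.12$ at $y=5/6$. Hence $W\ge0$.
\end{proof}

\begin{result}\label{r:half}
Let $p=1/2$ and $\tau>0$. Then $G(1/2)\le C\,G(t)$ for all $t$. For $0<\varepsilon<t_{\min}$, there is a $c>0$, depending only on $\varepsilon$ and $r$, such that $G(t)\ge(1+c)G(t_{\min})$ for all $t\le t_{\min}-\varepsilon$.
\end{result}
\begin{proof}
\emph{Step 1: comparison with four functions.} Put $\Psi_\flat=u^{1/5}$ and $\Psi_\sharp=u^{1/4}/\sqrt{S_1}$. For $0<t<s\le1/2$, we claim that
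\begin{equation}\label{eq:four}
\frac{\Psi(s)}{\Psi(t)}\le\rho:=\max_{i\in\{1,*,\flat,\sharp\}}\frac{\Psi_i(s)}{\Psi_i(t)} .
\end{equation}
By \eqref{eq:trivial}, we may assume $\rho^2\le s/t$. Let $U=S-A'u$ as in Result~\ref{r:diff}(a). Both $U/u^{2/5}$ and $U/u$ are nonincreasing on $(0,1/2]$. Since $(s/t)^{2/5}\le\rho^2\le s/t$, it follows that $U(s)\le\rho^2U(t)$. Result~\ref{r:compare}(b) gives $D[S]\le\sqrt{A'}D[u]$.

Suppose $A'>0$. Then $V-A'(1-u)=B(13-6u)/7$. The function $u^{1/5}\sqrt{1-u}/(13-6u)$ is nondecreasing on $(0,1/2]$, because its logarithmic derivative is
\[
\frac1{5u}-\frac{1+6u}{2(1-u)(13-6u)}\ge\frac25-\frac25 .
\]
As $\rho\ge(s/t)^{1/5}$, Result~\ref{r:compare}(a) gives $D[V]\le\sqrt{A'}D[1-u]$. Hence $D[S]+rD[V]\le\sqrt{A'}\,(\Psi_*(s)-\rho\Psi_*(t))\le0$.

Suppose $A'=0$, so that $D[S]\le0$. For $-1\le k\le4/3$, the function $(1+ku)/u^{2/5}$ is nonincreasing on $(0,1/2]$. If $B\le\frac73A$, this gives $D[V]\le0$, and we are done.

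Otherwise $B'=B-\frac73A>0$ and $V-B'u=A(1+\frac43u)$, so Result~\ref{r:compare}(b) gives $D[V]\le\sqrt{B'}D[u]$. Put $\xi=S_1(s)/S_1(t)\le s/t$. The ratio $\Psi_1(s)/\Psi_1(t)$ is a weighted mean of $\sqrt\xi$ and $\sqrt{s/t}$, so $\xi\le\rho^2$. The choice of $\Psi_\sharp$ then gives
\[
(s/t)^{1/4}\le\rho\sqrt\xi\le s/t .
\]
Now let $U=S-B'S_1$. Result~\ref{r:diff}(b) gives $U(s)\le(s/t)^{1/4}U(t)$. Equation \eqref{eq:decomp} and the concavity of $S_0$ and $S_1$ give $U(s)\le(s/t)U(t)$. Hence $U(s)\le\rho\sqrt\xi\,U(t)$, and Result~\ref{r:compare}(a) yields $D[S]\le\sqrt{B'}D[S_1]$. Therefore $D[S]+rD[V]\le\sqrt{B'}\,(\Psi_1(s)-\rho\Psi_1(t))\le0$. This proves \eqref{eq:four}.

\emph{Step 2: the auxiliary functions do not affect the constants.} We first show that, for every $r>0$,
\begin{equation}\label{eq:num}
C>1.054,\qquad t_{\min}\le3/8 .
\end{equation}
Recall that $S_1(1/2)=31/96$, $S_1(3/8)=641/2048$ and $S_1'(3/8)=25/256$. At $r=0.44$, direct evaluation gives
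\[
\frac{G_*(1/2)}{G_*(3/8)}>1.054,\qquad t_*<\frac38,\qquad \frac{G_1(1/2)}{G_1(3/8)}>1.055,\qquad \frac{2\Psi_1'(3/8)}{\Psi_1(3/8)}>1.077>\frac{16}{15}.
\]
The last inequality says that $G_1'(3/8)>0$, so $t_1<3/8$. The first two inequalities persist when $r$ decreases, and the last two persist when $r$ increases. This proves \eqref{eq:num}.

The function $G_\flat=u^{-3/5}/(1-u)$ decreases strictly up to its minimum at $3/8$, and
\[
G_\flat(1/2)/G_\flat(3/8)=\tfrac54(\tfrac34)^{3/5}<1.052 .
\]
The function $1/G_\sharp=\sqrt u\,(1-u)S_1(u)$ is log-concave. Its logarithmic derivative lies in $(0,0.046)$ at $3/8$ and is negative at $2/5$. Hence $G_\sharp$ decreases strictly on $(0,3/8]$, and
\[
\frac{G_\sharp(1/2)}{\min G_\sharp}\le\frac{G_\sharp(1/2)}{G_\sharp(3/8)}\exp(0.046/40)<1.0493\cdot1.0012<1.051 .
\]

By Result~\ref{r:convex}, $\sqrt{G_1}$ is strictly convex, and clearly so is $\sqrt{G_*}$. Thus all four functions $G_i$ decrease strictly on $(0,t_{\min}]$ and satisfy $G_i(1/2)\le C\,G_i(t)$. Taking $s=1/2$ and $s=t_{\min}$ in \eqref{eq:four} proves the two assertions.
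\end{proof}

\begin{result}\label{r:valid}
The convergence \eqref{eq:valid} holds uniformly over all pairs with $p\neq1/2$.
\end{result}
\begin{proof}
\emph{Step 1: orders of magnitude.} We have $A,B\le\tau$. Two independent observations from the same group differ with probability at most $2\tau$. So any three observations fail to be all equal with probability at most $4\tau$. Since $3S(t)$ is this probability for three draws from $tF_1+(1-t)F_2$, the polynomials $S$ and $V$ have coefficients of order $\tau$.

For a lower bound, note that $S(0)\ge\bar y/3$. If $y\le3/4$, then $S(0)\ge\tau/12$. If $y>3/4$, then $|g|\ge1/2$ away from the largest atom, so $A+\delta^2\ge(1-x)/4$. Moreover, $\tau\le\bar y+(1-x)$. In both cases $S(0)+A\ge\tau/12-\delta^2$. The same bound holds for $S(1)+B$. Concavity and $\delta^2\le4\eta^2\tau$ give
\begin{equation}\label{eq:lower}
S(t)+V(t)\ge\tau\big(\tfrac1{12}-4\eta^2\big)\qquad(0\le t\le1).
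\end{equation}

\emph{Step 2: limiting power.} Take any sequence of pairs, rates $t$ and integers $m$ with $\eta\to0$ and $m/N(t)\to\lambda\in(0,\infty]$. Along a subsequence, $S(t)/\tau\to s_0^2$ and $V(t)/\tau\to v_0^2$, where $s_0,v_0\ge0$ are not both zero. By \eqref{eq:lower}, $t(1-t)N(t)\tau$ is at least a positive multiple of $\eta^{-2}$. Hence $n_1\tau\to\infty$, $n_2\tau\to\infty$, $n_1/n-t\to0$, and $\nu=n_1n_2/n\sim t(1-t)m$. In particular,
\[
\sqrt{\nu/\tau}\,|\delta|\to\sqrt\lambda\,(as_0+bv_0).
\]

Let $\hat\delta=2\hat p-1$. The Hoeffding decomposition \cite{hoeffding} for the kernel $\sign(Y-X)$ writes $\hat\delta-\delta$ as a sum of independent centred terms, with total variance $A/n_1+B/n_2$, plus a remainder with second moment at most $\tau/(n_1n_2)$. After multiplication by $\sqrt{\nu/\tau}$, the remainder vanishes in probability. Each term from group $i$ is then bounded by $2/\sqrt{n_i\tau}\to0$. By Lindeberg's theorem,
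\[
\sqrt{\nu/\tau}\,(\hat\delta-\delta)\to\mathcal N(0,v_0^2)\quad\text{in distribution},
\]
where the limit may be degenerate.

Next, $12\hat\sigma^2(n-1)/n$ is the proportion of the $n^3$ ordered triples of observations that are not all equal. At most a fraction $3/n$ of the triples repeat an index, and at most a fraction $9/n$ of the pairs of triples overlap. So this proportion has mean $3S(n_1/n)+O(\tau/n)$ and variance at most $36\tau/n$. Hence $4\hat\sigma^2/\tau\to s_0^2$ in probability.

The power therefore converges to
\[
P\big(\sqrt\lambda\,(as_0+bv_0)+v_0Z>as_0\big),\qquad Z\sim\mathcal N(0,1),
\]
except possibly when $v_0=0$ and $\lambda=1$. This limit exceeds $1-\beta$ if $\lambda>1$, and it is below $1-\beta$ if $\lambda<1$.

\emph{Step 3: conclusion.} Suppose that $M(t)\ge(1+\varepsilon)N(t)$ along a sequence with $\eta\to0$. Then the power is below $1-\beta$ at some $m\ge(1+\varepsilon)N(t)-1$, which contradicts Step 2. Suppose instead that $M(t)\le(1-\varepsilon)N(t)$. Then the power is at least $1-\beta$ at $m=\lceil(1-\varepsilon)N(t)\rceil$, which is again a contradiction.
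\end{proof}

\begin{result}[Main result]\label{r:main}
For every $\varepsilon>0$, there is an $\eta_0>0$ such that every pair of distributions with $0<\eta\le\eta_0$ satisfies
\[
M(1/2)\le(C+\varepsilon)\min_tM(t),\qquad \arg\min_tM(t)\subset[\,t_{\min}-\varepsilon,\ 1-t_{\min}+\varepsilon\,].
\]
Neither $C$ nor $t_{\min}$ can be improved. For every fixed $t'\ne1/2$, there is a sequence of pairs with $\eta\to0$ along which $M(t')/\min_tM(t)$ converges to a limit larger than $C$. The same statements hold for $N$.
\end{result}
\begin{proof}
By Result~\ref{r:valid}, $M$ and $N$ are both proportional to $G$, up to a factor that tends to one uniformly in $t$.

After a strictly monotone transformation, we may assume that both distributions lie in $(0,1)$ and that $\delta>0$. Mix $F_2$ with a point mass at $-1$ of weight $\delta/(1+\delta)$. The new pair has relative effect $1/2$; denote its functions by a tilde. Each of $S(t)$, $A+\delta^2$ and $B+\delta^2$ is the expectation of a fixed bounded function of three observations. Hence $\tilde S-S$ and $\tilde V-V$ are $O(\delta)=O(\eta\tau)$, uniformly in $t$. By \eqref{eq:lower}, $\tilde G/G\to1$ uniformly as $\eta\to0$. Both bounds now follow from Result~\ref{r:half} and its version with the groups exchanged.

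For sharpness, use configuration (I) with $p\to1/2$ and configuration (II) with $\theta\to0$. In both cases $\eta\to0$, and $\Psi/\sqrt\tau$ converges uniformly on $[0,1]$ to the positive function $\Psi_1$ or $\Psi_*$. Thus the ratios converge to $C_1$ and $C_*$, and the minimizers converge to $t_1$ and $t_*$.

Finally, take the configuration that attains $C$. Exchange the groups if necessary, so that its limiting minimizer and $t'$ lie on opposite sides of $1/2$. By strict convexity, the limiting function is larger at $t'$ than at $1/2$.
\end{proof}

\end{document}
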